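\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\plog}{\operatorname{polylog} n}
\newcommand{\F}{\mathbb{F}}

\title{Time-Optimal Parallel RAM from Explicit Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of bounded degree needs $\Omega(\log n)$ time to simulate a step of an $n$-processor parallel random access machine (PRAM), and randomized simulations meet this bound. The best published deterministic simulations take $O(\log^2 n/\log\log n)$ time, and they depend on memory layouts that are only known to exist.

We give a simulation that is deterministic, explicit, and takes $O(\log n)$ time per step in the worst case. It supports concurrent reads and writes to a shared memory of any polynomial size, and its network has $n\cdot\plog$ nodes.

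The construction also yields an explicit deterministic simulation on $n$ nodes with polylogarithmic slowdown. To our knowledge, no such simulation was known.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Parallel Random Access Machine, Bounded-Degree Networks, Derandomization, Batch Codes}

\tableofcontents

\section{Introduction}

In the parallel random access machine (PRAM), $n$ processors can reach any $n$ cells of a shared memory in one step. Physical machines offer less. Their memory is divided among nodes, each node serves one access at a time, and each node has few neighbors. How closely such a machine can imitate a PRAM is one of the oldest questions in parallel computing.

Heath~\cite{Hea23} argued that PRAM is feasible in principle by simulating it with a cyclic Boolean circuit. His circuit is deterministic and explicit. It spends $O(\log^4 n)$ gates per unit of work and $O(\log^3 n)$ delay per step, and he asked whether these overheads can be lowered. A combinational circuit, however, uses each gate once, so its size grows with the length of the computation. We study the same feasibility question for a machine of fixed size that runs for as long as we like.

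The standard model of such a machine is a bounded-degree network of sequential RAMs. Distance alone forces a slowdown of $\Omega(\log n)$, and random hashing achieves $O(\log n)$~\cite{KU88,Ran91}. Without randomness, the published state of the art dates from the early 1990s and has two defects. It is slower, at $O(\log^2 n/\log\log n)$~\cite{HB94}, a bound that was also the best obtained with $O(n^2)$ switches~\cite{LPP90}. It is also nonconstructive, since it places data according to a huge table whose existence follows from a counting argument.

\subsection{Our Contribution: Explicit PRAM in Logarithmic Time}

We remove both defects at the price of a polylogarithmic factor in hardware.

\paragraph{Our target model.}
We simulate a concurrent-read concurrent-write (CRCW) PRAM with $n$ processors, $m$ cells of shared memory, and $\Theta(\log n)$-bit words. As in~\cite{Hea23}, conflicting writes are combined by an associative operation.

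\paragraph{Our network's properties.}
We call a unit of network time a \emph{tick}. A network is \emph{explicit} if a deterministic algorithm outputs its graph, programs, and initial memory in time polynomial in $n$.

\begin{theorem}[PRAM from Explicit Networks]\label{thm:main}
Fix constants $C\ge1$ and $\varepsilon>0$, and let $n\le m\le n^C$. There is an explicit network of constant degree with $n\cdot\plog$ nodes that deterministically simulates any CRCW PRAM with $n$ processors and $m$ cells. Every step takes $O(\log n)$ ticks. Each node stores $(m/n)\cdot\plog+O(n^\varepsilon)$ words.
\end{theorem}

The time is optimal, even among randomized simulations with any number of nodes (Section~\ref{sec:netdef}). Folding the network onto fewer nodes gives a constructive form of the theorem of Upfal and Wigderson~\cite{UW87} that polylogarithmic slowdown is achievable deterministically.

\begin{corollary}[PRAM from $n$ Nodes]\label{cor:fold}
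For $n\le m\le n^C$, an explicit $n$-node network of constant degree deterministically simulates every step of the same PRAM in $\plog$ ticks, using $(m/n)\cdot\plog$ words per node.
\end{corollary}

We do not obtain $O(\log n)$ time and $O(n)$ nodes together, and the exponents hidden in $\plog$ are large.

\subsection{Intuition and Novelty}

A deterministic simulation must keep each datum in several places, since otherwise all requests might address one node. It must then decide, for each request, which place to use. Making that decision is the expensive part. Classical schemes let every request bid for its copies, serve those that find a lightly loaded node, and repeat. A round costs $\Theta(\log n)$ ticks and shrinks the number of pending requests by only a polylogarithmic factor. Adding nodes does not obviously help, because a node can still serve only a few requests per round.

We use just one such round at the scale of the whole network. Two observations make that enough.
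\begin{itemize}
\item If requests bid for large \emph{clusters} of nodes, then one round shrinks the number of pending requests by nearly the size of a cluster.
\item Once few requests are pending, a Reed--Muller code serves them with no bidding. Each request is replaced by many coded requests, and these can be spread evenly by counting.
\end{itemize}
Inside a cluster we face the original problem again, but distances are shorter, so we can afford more rounds.

Coded data is costly to update, so we never update it. We rebuild it in the background. This also lets a reader trust \emph{any one} copy, where classical schemes need a majority. The combinatorial object we need is therefore a disperser, and explicit dispersers with near-optimal parameters are known.

\subsection{Related Work}

\paragraph{PRAM and circuits.}
Heath~\cite{Hea23} builds on the tri-state circuits of~\cite{HKO23}. We follow his plan of passing through an intermediate memory with restricted semantics. His is single-access memory; ours is read-only memory. Our nodes are word RAMs, so our bounds do not compare directly with his gate counts.

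\paragraph{Deterministic simulations.}
Mehlhorn and Vishkin~\cite{MV84} proposed keeping several copies of each cell, and Upfal and Wigderson~\cite{UW87} introduced access by majority. On $n$-node networks of bounded degree, Alt et al.~\cite{AHMP87} obtained slowdown $O(\log^2 n)$, and Herley and Bilardi~\cite{HB94} obtained $O(\log^2 n/\log\log n)$. The latter is optimal for $n$-node schemes that update copies by point-to-point messages~\cite{AHMP87,HB94}. That lower bound does not cover our scheme. Networks with additional switches or memory modules were studied in~\cite{LPP90,HP91}.

\paragraph{Explicit simulations.}
Pietracaprina and Preparata~\cite{PP93} gave an explicit scheme for $m\approx n^{3/2}$ with slowdown $O(n^{1/3}\log^* n)$ on a complete network. Hierarchies of clusters appear in the explicit mesh simulation of~\cite{PPS94}. One can also substitute later explicit expanders~\cite{CRVW02} into the majority method, but their degree, $\exp(\operatorname{poly}(\log\log n))$, then enters the slowdown.

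\paragraph{Batch codes and data structures.}
Serving many reads with low load on each server is the purpose of batch codes. Ishai et al.~\cite{IKOS04} construct them from expanders and from Reed--Muller codes, and show how to compose them. Both of our components descend from theirs. What is new here is a composition whose probes can be \emph{chosen} in $O(\log n)$ time on a network. We also use the dispersers of~\cite{TUZ07}, hashing by conditional expectations (see~\cite{AN96}), and dynamization by periodic rebuilding~\cite{BS80,OvL81}.

\section{Overview}

\subsection{Reading from a Fixed Dictionary}

Our intermediate object is a \emph{store}: a network that holds a fixed dictionary and answers a batch of lookups. A store has \emph{width} $k$ if it has about $k$ nodes, and \emph{slack} $R$ if it answers $k/R$ lookups at once. We want polylogarithmic slack and time $O(\log n)$. We have two tools.

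A \emph{coded store} runs in time $O(\log n)$, but has slack $k^{10/v}$. Its storage overhead grows with the parameter $v$, and stays polylogarithmic for $v$ up to order $\sqrt{\log\log n}$.

A \emph{dispatcher} of width $k$ spends about $\log k$ ticks handing requests to many stores of a smaller width $k'$. It fails to place about $k/k'$ of them. The requests left over thus enjoy slack about $k'$.

\subsection{Combining the Tools}

Suppose the pending requests have slack $R$. That suffices for coded stores of width $R^3$, and dispatching to these raises the slack to at least $R^2$. After $O(\log\log n)$ dispatchers, one coded store takes whatever remains. This \emph{cascade} runs in about $\log k\cdot\log\log n$ ticks, which is within budget when $\log k=O(\log n/\log\log n)$.

To reach such widths, we dispatch to stores of width about $k^{10/v}$ and give the leftovers to a coded store. Doing so twice, with $v$ of order $\sqrt{\log\log n}$, divides $\log k$ by $\Omega(\log\log n)$.

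\subsection{Our Asymptotics}

A lookup crosses at most two large dispatchers, one small cascade, and one coded store. Each costs $O(\log n)$ ticks. Dispatchers are nested only three deep, so their polylogarithmic overheads multiply to a polylogarithm. Supporting writes takes $O(\log n)$ stores, which are queried in parallel.

\section{Preliminaries}

\subsection{Word Parallel RAM}

Each of the $n$ processors is a word RAM with $O(1)$ registers and unit-time arithmetic and bitwise operations. In one step, a processor performs a local operation, a read, or a write. Reads return the contents of memory at the start of the step. Writes to one address are combined, in order of processor index, by an associative operation $\star$ that takes $O(1)$ word operations. Shared memory is initially zero.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, and $[a]=\{0,\dots,a-1\}$.
\item We assume that $n$ is large and that $n$ and $m=2^b$ are powers of two.
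\item $\plog$ means $(\log n)^{O(1)}$. Hidden constants depend only on $C$ and $\varepsilon$.
\item A \emph{dictionary} is a set of (address, word) entries with distinct addresses in $[m]$.
\end{itemize}

\section{Networks}

\subsection{Syntax and Semantics}\label{sec:netdef}

A \emph{network} is a graph of constant degree whose nodes are word RAMs with private memory. In one tick, each node executes one instruction and may send one word to each neighbor. In a simulation, each PRAM processor resides at its own node.

Only $2^{O(r)}$ nodes lie within distance $r$ of a given node, so some two processors are at distance $\Omega(\log n)$. They can pass a word back and forth through shared memory in $O(1)$ steps per exchange. Hence every simulation needs $\Omega(\log n)$ ticks per step.

\subsection{Sorters}

\begin{lemma}[Sorters~\cite{AKS83,Lei85}]
For each power of two $K$, there is an explicit network with $O(K)$ nodes that sorts $K$ records of $O(1)$ words, held at $K$ designated \emph{positions}, in $O(\log K)$ ticks.
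\end{lemma}

We add a binary tree over the positions, so that segmented prefix computations take the same time. We call the result a \emph{sorter of width $K$}. In the usual way, $O(1)$ sorts and prefix computations suffice to group records by key, to count and rank within groups, and to answer concurrent requests for keyed values. The last operation also duplicates records and moves them to prescribed distinct positions.

\subsection{Bulk Computations}

A \emph{bulk computation of size $B$} makes $\plog$ passes over an array of at most $B\cdot\plog$ records, each of $\plog$ words. A pass sorts the array, doubles it by copying, performs a segmented prefix computation, or applies a function to each record and its index. The operations involved must be computable in $\plog$ time. A bulk computation can be run on many arrays side by side, by prefixing each record with the number of its array.

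\begin{lemma}[Bulk Computations]\label{lem:bulk}
Let $B,K\le\operatorname{poly}(n)$, and keep record $i$ at position $i\bmod K$ of a sorter of width $K$. The sorter performs a bulk computation of size $B$ in $\lceil B/K\rceil\cdot\plog$ ticks, with that many words per node.
\end{lemma}
\begin{proof}
Pad the array to a power of two that is at least $K$. Copying and applying functions are local. Bitonic sort~\cite{Bat68} and the hypercube prefix algorithm have $\plog$ rounds, each pairing every index $i$ with $i\oplus2^j$ for some $j$. Such a round is either local or applies one permutation of the positions to each row of $K$ records. A row takes $\plog$ ticks.
\end{proof}

\section{Stores}

\begin{definition}[Store]\label{def:store}
Let $k\le n^2$ be a power of two. A \textbf{store} of \textbf{width} $k$, \textbf{slack} $R$, and \textbf{time} $t$ consists of an explicit network for each power of two $B$ with $k\le B\le 8n^{C+2}$. For each dictionary with at most $B$ entries, the nodes can be given \emph{contents} so that the following hold.
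\begin{itemize}
\item \textbf{Size.} There are $k\cdot\plog$ nodes. Each holds $(B/k)\cdot\plog$ words of contents, and fixed tables of $O(n^\varepsilon)$ words.
\item \textbf{Lookup.} There are $\lfloor k/R\rfloor$ nodes called \emph{ports}. Suppose some ports each receive an address, and these addresses are distinct. Within $t$ ticks, each such port learns the entry for its address, or that there is none.
\item \textbf{Build.} The contents, listed as triples (node, offset, word), are obtained from the dictionary by a bulk computation of size $B$.
\end{itemize}
\end{definition}

Our polylogarithmic bounds never depend on $k$ or $B$. Note that a store of slack $R$ is also a store of any larger slack.

\section{Stores from Networks}

This section proves the following.

\begin{lemma}[Stores from Networks]\label{lem:stores}
There is an $E=\plog$ such that, for each power of two $k$ with $n\le k\le n^2$, there is a store of width $k$, slack $E$, and time $O(\log n)$.
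\end{lemma}

\subsection{Coded Stores}

\begin{lemma}[Coded Stores]\label{lem:coded}
Let $v$ be a power of two with $32\le v\le32\sqrt{\log\log n}$. For each power of two $k\le n^2$, there is a store of width $k$, slack $k^{10/v}$, and time $O(\log n)$.
\end{lemma}

We first solve the problem for arrays. A \emph{reader of capacity $s$} holds an array of $O(1)$-word entries and returns any $s$ of them, given their indices. Repeated indices are allowed.

\paragraph{One level of coding.}
Let $s$ and $a\ge4$ be powers of two with $s\ge(2a)^{8a}$. Let $q$ be the largest power of two with $q^{2a}\le s$, and set
\[
\ell=q^a,\qquad s'=2qs/\ell .
\]
Since $s^{1/(2a)}/2<q\le s^{1/(2a)}$ and $2^a\le s^{1/8}$, we have
\begin{equation}\label{eq:level}
q\ge a,\qquad s^{3/8}\le\ell\le s^{1/2},\qquad 2q\le s^{1/a},\qquad s'\le s^{7/8}.
\end{equation}
We build a reader of capacity $s$ from $\ell$ readers of capacity $s'$.

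Let $V\subseteq\F_q$ be an $\F_2$-subspace of size $q/a$. Cut the array into $(q/a)^a$ parts of equal length, padding if needed, and name the parts by the points of $V^a$. Pad each entry to a multiple of $\log q$ bits. A part is then a vector over $\F_q$. Let $f$ be the vector-valued polynomial, of degree less than $q/a$ in each of $a$ variables, whose value at $u\in V^a$ is part $u$. For each $z\in\F_q^a$, one smaller reader holds the array $f(z)$. Storage grows by the factor $a^a$.

The total degree of $f$ is at most $q-a\le q-2$, and $\sum_{t\in\F_q}t^j=0$ for $0\le j\le q-2$. As the characteristic is two,
\begin{equation}\label{eq:line}
f(u)=\sum_{t\in\F_q\setminus\{0\}}f(u+td)\qquad\text{for all }u,d\in\F_q^a .
\end{equation}

To serve a batch, rank the requests for each part. A request of rank $i$ for part $u$ takes as its direction $d$ the $(i\bmod\ell)$-th element of $\F_q^a$. It asks each reader $u+td$, $t\ne0$, for the entry at its offset. By~\eqref{eq:line}, the XOR of the replies is the answer.

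We check that no smaller reader is overloaded. Fix $z$, and let $s_u$ be the number of requests for part $u$. For each $u$ and $t\neq 0$, exactly one direction satisfies $u+td=z$, and at most $s_u/\ell+1$ requests for $u$ take it. There are at most $\ell$ parts and $\ell^2\le s$, so reader $z$ receives at most
\[
q\,(s/\ell+\ell)\le 2qs/\ell=s'
\]
requests, however the batch was chosen.

A sorter of width $O(qs)=O(\ell s')$ ranks the requests, duplicates them, delivers them to the ports of the smaller readers, and sums the replies. Computing $u+td$ by shifts and XORs takes $O(a\log q)$ operations. The level therefore costs $O(\log s)$ ticks.

\paragraph{The recursion.}
Let $s_0$ be the least power of two that is at least $k^{1-10/v}$. We apply the construction repeatedly, obtaining capacities $s_0>s_1>\dots>s_h$ and parameters $a_i,q_i,\ell_i$. There are two phases.
\begin{itemize}
\item While $s_i\ge s_*:=\max\{s_0^{1/v},(2v)^{8v}\}$, use $a_i=v$.
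\item After that, while $s_i\ge8^{32}$, use $a_i=4$.
\end{itemize}
By~\eqref{eq:level}, $\log s_i$ shrinks by a factor of at least $8/7$ per level. So the first phase has $O(\log v)$ levels, the second has $O(\log\log n)$, and all levels together take $O(\log n)$ ticks. Entries gain only $\sum_i\log q_i=O(\log n)$ bits of padding. Storage grows by
\[
\rho=\prod_i a_i^{a_i}\le v^{O(v\log v)}\cdot256^{O(\log\log n)}=\plog .
\]

Let $P_i=\prod_{j<i}\ell_j$ be the number of readers at level $i$. Then $P_is_i=s_0\prod_{j<i}2q_j$. By~\eqref{eq:level}, the factors $2q_j$ multiply to at most $s_0^{8/v}$ in the first phase and at most $s_*^{2}$ in the second. Hence
\[
P_hs_h\le s_0^{1+10/v}(2v)^{16v}=O(k\log n).
\]
The sorters at level $i$ have $O(P_{i+1}s_{i+1})$ nodes in all. These numbers grow geometrically, so their sum is $O(k\log n)$.

If the original array has $A\ge k$ entries, then each of the $P_h$ final readers holds $\lceil\rho A/P_h\rceil$ entries and has constant capacity. Implement it by spreading its entries over the leaves of a binary tree with $\lceil k/P_h\rceil$ leaves. This adds $O(k+P_h)$ nodes and $O(\log n)$ ticks, and no node holds more than $\rho A/k+2$ entries.

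Encoding is a bulk computation of size $A$. At each level we extend from $V$ to $\F_q$ in one variable at a time, by an inverse additive FFT on $V$ and a forward FFT on each coset of $V$. These transforms have $O(\log q)$ layers of butterfly operations, with constants computable in $\operatorname{poly}(\log q)$ time~\cite{LCH14}. Each layer takes $O(1)$ passes.

\paragraph{From arrays to dictionaries.}
Let $X_0$ be the dictionary, with $|X_0|\le B$. Given $X_i$, we find an $\F_2$-linear map $h_i:\F_2^b\to\F_2^{\log(2B)}$ under which at most $\binom{|X_i|}{2}/(2B)\le|X_i|/4$ pairs of addresses collide. Entries involved in no collision go into an array $T_i$ of length $2B$, each at the index given by $h_i$ and together with its address. The others form $X_{i+1}$. Since $|X_{i+1}|\le|X_i|/2$, we need at most $\log B+1$ arrays.

We choose the rows of $h_i$ in turn, so that each at least halves the number of colliding pairs. A random row does so in expectation, and we fix its bits by conditional expectations. Suppose its first $j$ bits are fixed. A colliding pair whose addresses differ in a later coordinate survives with probability $1/2$. Any other colliding pair survives exactly when its two partial inner products agree. Both counts are found by grouping addresses according to their hash so far, their last $b-j$ bits, and their partial inner product. So each bit takes $O(1)$ passes, and the whole search is a bulk computation.

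Give each $T_i$ its own reader of capacity $s_0$, whose ports hold the matrix of $h_i$. A port of the store sends its address $x$, through a binary tree, to one port of every reader. These evaluate $h_i(x)$ in $O(\log n)$ operations and read $T_i[h_i(x)]$ in parallel. The tree returns the entry with address $x$, if there is one. This proves Lemma~\ref{lem:coded}.\qed

\subsection{Dispersers}

We use the following published result.

\begin{lemma}[Ta-Shma, Umans, and Zuckerman~\cite{TUZ07}]\label{lem:tuz}
Fix $\eta>0$. For all $r$ and $1\le K\le2^r$, there is a map $G_K:\{0,1\}^r\times[D']\to[M_K]$, computable in time $\operatorname{poly}(r)$, with $D'=\operatorname{poly}(r)$ and $M_K\ge K/\operatorname{poly}(r)$. For every set $S$ of at least $K$ strings, $|G_K(S\times[D'])|\ge(1-\eta)M_K$.
\end{lemma}

Time polynomial in $\log n$ is too slow for a lookup, and a table over all addresses is too large. We apply the lemma to short pieces of the address instead.

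\begin{lemma}[Fast Dispersers]\label{lem:disp}
There are powers of two $D,\Lambda=\plog$ such that, for every $M\le n^3$, there is a map $\Gamma:[m]\times[D]\to[M]$ with
\[
|\Gamma(S\times[D])|\ge M/2\qquad\text{whenever }S\subseteq[m]\text{ and }|S|\ge\Lambda M .
\]
A value of $\Gamma$ can be computed in $\plog$ operations, or in $O(1)$ operations from explicit tables of $O(n^\varepsilon)$ words.
\end{lemma}
\begin{proof}
Cut an address into $c=\lceil2C/\varepsilon\rceil$ pieces $x_1,\dots,x_c$ of $r=\lceil b/c\rceil$ bits each. Take $\eta=1/(4c)$ in Lemma~\ref{lem:tuz}. A \emph{profile} is a tuple $\mathbf K=(K_1,\dots,K_c)$ of powers of two, each at most $2^r$. It defines the map
\[
G_{\mathbf K}(x,y_1,\dots,y_c)=\bigl(G_{K_1}(x_1,y_1),\dots,G_{K_c}(x_c,y_c)\bigr),
\]
whose range we identify with $[M_{\mathbf K}]$, where $M_{\mathbf K}=\prod_iM_{K_i}$. The second argument of $\Gamma$ names a profile with $M_{\mathbf K}\ge M$ and a tuple $(y_1,\dots,y_c)$. The value of $\Gamma$ is that of $G_{\mathbf K}$ reduced modulo $M$. There are $\plog$ such arguments; we pad their number to $D$ with arguments of value zero. Tables for all the maps $G_K$ take $2^r\cdot\plog=O(n^\varepsilon)$ words.

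View a nonempty set $S$ as a trie of depth $c$, and prune it for $i=c,\dots,1$ as follows. Classify the nodes at depth $i-1$ by the floor of the logarithm of their number of children. Keep the class that has the most leaves below it, say class $j$, and keep exactly $K_i=2^j$ children of each of its nodes. The subtrees at depth $i$ already have equal sizes, so this retains at least a $1/(2r+2)$ fraction of the leaves. In the end, each node at depth $i-1$ has $K_i$ children, and $\prod_iK_i\ge|S|/(2r+2)^c$. Thus $M_{\mathbf K}\ge|S|/\Lambda$ for a suitable $\Lambda=\plog$. If $|S|\ge\Lambda M$, then $\Gamma$ uses this profile.

On the pruned trie, the first coordinate of $G_{\mathbf K}$ attains a $1-\eta$ fraction of its values. For each such value, choose a child of the root that attains it and argue in the same way below that child. By induction, $G_{\mathbf K}$ attains a fraction at least $(1-\eta)^c\ge3/4$ of its range. Each residue modulo $M$ has at least $M_{\mathbf K}/(2M)$ preimages, so at most $M/2$ residues are missed.
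\end{proof}

From now on, $E=8D\Lambda$.

\subsection{Dispatchers}

\begin{lemma}[Dispatchers]\label{lem:dispatch}
Let $R\le k'\le k\le n^2$ be powers of two, and let $\mathcal S$ be a store of width $k'$ and slack $R$. There is a network, built from copies of $\mathcal S$, that meets the size and build conditions for width $k$ and behaves as follows. Given at most $k/R$ distinct addresses, it takes $O(\log k+\log\log n)$ ticks to
\begin{itemize}
\item place fewer than $Ek/k'$ of them on a list of \emph{leftovers}, and
\item pass each of the others to a port of a copy of $\mathcal S$ that answers it correctly.
\end{itemize}
Answers from the copies, and answers supplied for the leftovers, return to the original ports in the same time.
\end{lemma}
\begin{proof}
Take $M=8Dk/k'$ copies of $\mathcal S$, each for dictionaries of size $B'=Bk'/k\ge k'$. Let $\Gamma$ be the map of Lemma~\ref{lem:disp} with range $[M]$. The \emph{options} of an address $x$ are the copies $\Gamma(x,y)$, $y\in[D]$.

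To build, form the pairs $(x,y)$ for all addresses $x$ in the dictionary. A copy is \emph{full} if more than $B'$ pairs map to it. At most $DB/B'=M/8$ copies are full. We mark these and leave them empty. Every other copy receives all entries that have it as an option. The copies are built side by side, in total size $MB'=8DB$. Since $B'/k'=B/k$, the size and build conditions hold, with a further factor $O(D)$ in the number of nodes.

To look up a batch, form the pairs $(x,y)$ for all requested addresses. A copy is \emph{busy} if more than $k'/R$ pairs map to it. At most $D(k/R)/(k'/R)=M/8$ copies are busy. Each request goes to its first option that is neither full nor busy. That copy has enough ports, and it holds the requested entry if the dictionary does.

All options of the remaining requests lie among at most $M/4$ copies. These requests have distinct addresses, so by Lemma~\ref{lem:disp} they number fewer than $\Lambda M=Ek/k'$. They are the leftovers.

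A sorter of width $O(Dk)$, which keeps the marks and is attached to the ports of all copies, does the counting and routing with $O(1)$ sorts and prefix computations.
\end{proof}

A dispatcher need not wait for its copies to answer before passing on its leftovers.

\subsection{Cascades}

\begin{lemma}[Cascades]\label{lem:cascade}
For each power of two $k$ with $E\le k\le n^2$, there is a store of width $k$, slack $E$, and time
\[
O\bigl((\log k+\log\log n)\log\log n+\log n\bigr).
\]
\end{lemma}
\begin{proof}
Let $R_j=E^{2^j}$. We maintain that at most $k/R_j$ requests reach stage $j$, which holds for $j=0$. With $v=32$, Lemma~\ref{lem:coded} gives a coded store of any width $k'$ with slack ${k'}^{1/3}$.

If $R_j^3\le k$, stage $j$ is a dispatcher to coded stores of width $R_j^3$ and slack $R_j$. Its leftovers number fewer than $Ek/R_j^3\le k/R_{j+1}$, and they go to stage $j+1$. At the first $j$ with $R_j^3>k$, the stage is a single coded store of width $k$. Its slack $k^{1/3}$ is less than $R_j$, so it accepts every remaining request.

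There are $O(\log\log n)$ stages, each built from the whole dictionary. A request crosses some of the dispatchers, enters exactly one coded store, and returns along the same route. This gives the stated time.
\end{proof}

\subsection{The Full Store}

\begin{proof}[Proof of Lemma~\ref{lem:stores}]
Let $v$ be a power of two between $16\sqrt{\log\log n}$ and $32\sqrt{\log\log n}$. Put $k_0=k$. For $i=0,1$, let $k_{i+1}$ be the least power of two that is at least $Ek_i^{10/v}$. For large $n$ we have $E\le k_2\le k_1\le k_0$, and
\[
\log k_2\le(10/v)^2\log k+O(\log\log n)=O(\log n/\log\log n).
\]
By Lemma~\ref{lem:cascade}, there is a store of width $k_2$, slack $E$, and time $O(\log n)$.

Suppose we have such a store of width $k_{i+1}$. A dispatcher of width $k_i$ to its copies accepts $k_i/E$ requests and leaves fewer than $Ek_i/k_{i+1}\le k_i^{1-10/v}$. A coded store of width $k_i$ with parameter $v$ answers all of these. Together they form a store of width $k_i$ and slack $E$, and the time has grown by $O(\log n)$.

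Apply this step for $i=1$ and then $i=0$. Dispatchers are nested three deep, so all size and build overheads remain polylogarithmic.
\end{proof}

\section{PRAM from Stores}

We now deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:stores}. We keep $O(\log n)$ stores, each responsible for writes of a certain age, and rebuild them in the background.

\subsection{Rebuilding}

Attach to a store a sorter whose width $K=k\cdot\plog$ is at least the number of nodes in the store. Join position $i$ to node $i$. The sorter computes the contents by Lemma~\ref{lem:bulk}, pads them to equal lengths for all $i\in[K]$, and sorts the triples by (offset, node). Each triple is then next to its destination.

Hence there is a $\pi=\plog$, independent of $k$ and $B$, such that rebuilding takes at most $\pi B/k$ ticks. We include in this bound the time to extract a dictionary from a list of at most $B$ writes, by keeping the last write to each address.

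Let $k$ be the least power of two that is at least $n\cdot\max\{E,4\pi\}$. Then $k\le n^2$, and a store of width $k$ has at least $n$ ports. Define
\[
L_j=2^jk/n,\qquad B_j=4nL_j,\qquad 0\le j\le J,
\]
where $J=O(\log n)$ is the least index with $nL_J\ge m$. A store for $B_j$ entries is rebuilt in at most $4\pi nL_j/k\le L_j$ ticks.

\subsection{Simulating PRAM}

\paragraph{Levels.}
Level $j$ has two stores for $B_j$ entries and one attached sorter. It divides the PRAM steps into \emph{epochs} of $L_j$ steps. During epoch $e$, it builds one store from the writes of epochs $e-3$, $e-2$, and $e-1$. Meanwhile it answers lookups from the other store, which it built during epoch $e-1$. The two stores exchange roles when the epoch ends.

At a step in epoch $e$, level $j$ therefore knows the last write to each address within the interval of steps
\[
I_j=[\alpha_j,\beta_j),\qquad \alpha_j=(e-4)L_j,\qquad\beta_j=(e-1)L_j .
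\]
Level $J$ also includes its previous dictionary, which has at most $m\le nL_J$ entries, in each build. So we may take $\alpha_J=-\infty$. Steps with negative numbers contain no writes, and all stores start empty.

Each level logs the writes of its current and three preceding epochs in its sorter. Slot $i\in[n]$ of step $\tau$ is kept at position $(\tau n+i)\bmod K$. The sorter alternates ticks between logging and rebuilding, which costs a constant factor.

Finally, a \emph{buffer} holds the writes of the last $2L_0$ steps. It is a sorter of width $O(nL_0)=O(k)$, and it answers $n$ lookups by sorting them together with its records by address and age.

\paragraph{One step.}
The processors sort their read requests and remove duplicate addresses. Binary trees send each remaining address to the buffer and to the active store of every level. On the way back, the trees select the first entry found, in the order buffer, level $0$, \dots, level $J$. If none is found, the answer is zero. The answers are then copied to all processors that asked for them.

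Next the processors sort their writes by address and processor index, and combine them by a segmented prefix computation with $\star$. The resulting writes are sent to the buffer and to every level's log.

\paragraph{Correctness.}
Consider step $\tau$. By the definition of epochs,
\[
\beta_j>\tau-2L_j,\qquad\alpha_j\le\tau-4L_j .
\]
So the buffer covers $[\beta_0,\tau)$, and $\alpha_j<\beta_{j+1}$ for $j<J$. By induction, the buffer and the levels before $j$ together cover $[\beta_j,\tau)$. The buffer and all the levels cover the entire past.

If the buffer contains address $x$, it returns the last write to $x$. Otherwise, suppose level $j$ is the first to contain $x$. Then $x$ was not written in $[\beta_j,\tau)$, so its last write in $I_j$ is its last write overall. If no level contains $x$, it was never written.

\subsection{Step Complexity}

\paragraph{Time.}
A step consists of $O(1)$ sorter operations in sequence, traversals of trees of depth $O(\log\log n)$, and one round of parallel store lookups. This takes $O(\log n)$ ticks in the worst case. Every step grants at least one tick to each rebuild, so all rebuilds finish within their epochs.

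\paragraph{Size.}
There are $O(\log n)$ levels, each with $k\cdot\plog=n\cdot\plog$ nodes. Every node belongs to $O(1)$ sorters, trees, and attachments, so the degree is constant. Since $B_J=O(m+k)$, each node holds $(m/n)\cdot\plog$ words besides its tables. Step counters are needed only modulo a power of two of size $\operatorname{poly}(n)$, so the simulation can run indefinitely. Every component is explicit. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:fold}]
Take a sorter of width $n$, and merge its nodes in groups of constant size so that $n$ nodes remain. Let each position host one PRAM processor and $\plog$ nodes of the network of Theorem~\ref{thm:main}. One tick of that network sends $n\cdot\plog$ messages, which Lemma~\ref{lem:bulk} delivers in $\plog$ ticks. We may now evaluate $\Gamma$ directly, at a further polylogarithmic cost, so the tables are not needed.
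\end{proof}

\section{Concluding Remarks}

An explicit deterministic machine of bounded degree can run PRAM programs at the speed that distance permits, with hardware and memory traffic within polylogarithmic factors of the PRAM's own. Neither random hashing nor a nonconstructive memory layout is needed for this.

The result is a statement of feasibility. It relies on AKS sorting, and its polylogarithmic exponent is large and grows with $C/\varepsilon$. It also leaves aside Heath's question about the least number of gates in a cyclic circuit.

\paragraph{An open question.}
Can a deterministic simulation reach $O(\log n)$ time with $O(n)$ nodes? Such a network can move only $O(n\log n)$ words across its edges per simulated step. Ours rewrites every datum into $\Theta(\log n)$ redundant stores, and this alone exceeds that budget. A positive answer would need a much cheaper way to keep coded data current, or a way to do without it.

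\end{document}
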